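\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\maxmin}{maxmin}
\DeclareMathOperator{\minmax}{minmax}
\newcommand{\states}{\mathbf{S}}
\newcommand{\actions}{\mathbf{A}}
\newcommand{\colours}{\mathbf{C}}
\newcommand{\game}{\mathbf{G}}
\newcommand{\ee}[3]{\mathbb{E}_{#1}^{#2}\left[#3\right]}

\begin{document}

\title{A Short Proof of Half-Positionality for\\ Submixing and Shift-Invariant Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gimbert and Kelmendi proved that in a finite stochastic game with perfect information, the maximizer has a deterministic and stationary optimal strategy whenever the payoff function is bounded, Borel, shift-invariant and submixing. We give a short proof of this theorem in full generality. It uses neither subgame-perfect strategies nor Martin's determinacy theorem; the existence of the value comes out of the argument. We work with supermartingales that dominate the payoff along every play. When a game is split in two at a state of the maximizer, such supermartingales for the two parts can simply be added, after subtracting a constant. The only outside facts that we need are the convergence of bounded supermartingales and the regularity of Borel probability measures.
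\end{abstract}

\section{Introduction}
\label{sec:intro}

Two players move a token through a finite set of states. In each round the owner of the current state picks an action, and the next state is drawn from a distribution determined by the state and the action. After infinitely many rounds Player~2 (the minimizer) pays Player~1 (the maximizer) an amount that depends on the whole play.

A strategy may consult the entire past and toss coins. Yet for many payoff functions, among them parity, limsup, liminf and mean payoff, Player~1 loses nothing by fixing one action in each of his states once and for all. Games with this property are called \emph{half-positional}. Our aim is to explain a general criterion for half-positionality with as little machinery as possible.

\paragraph*{Context.}
A payoff function is \emph{shift-invariant} if it ignores finite prefixes, and \emph{submixing} if an interleaving of two plays never pays more than the better of the two. These conditions were shown to suffice by Kopczy\'nski~\cite{Kop06} for deterministic win/lose games, and by Gimbert~\cite{Gim07} for Markov decision processes. The common generalisation is the main theorem of Gimbert and Kelmendi.

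\begin{theorem}[{\cite[Theorem 1.1]{GK23}}]
\label{thm:main}
Every finite stochastic game with perfect information whose payoff function is bounded, Borel-measurable, shift-invariant and submixing is half-positional.
\end{theorem}

Their proof divides the actions of Player~1 at a state $\tilde s$ between two smaller games $\game_1$ and $\game_2$. A play then projects to a play in each of them, and Player~2 follows a separate strategy on each projection. The work lies in bounding the payoff of this merged strategy, and it has three parts. First, the two strategies must remain $\epsilon$-optimal after every history. Such \emph{$\epsilon$-subgame-perfect} strategies are built from Martin's determinacy theorem~\cite{Mar98} by a reset construction. Second, plays that eventually stay in one smaller game are treated by approximating this event with a stopping time. Third, plays that switch forever are treated by comparing the law of a projection with that of an auxiliary randomised strategy, and applying L\'evy's 0-1 law.

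\paragraph*{Contributions.}
We give a proof of Theorem~\ref{thm:main} that keeps the split and the projections but needs none of these three parts.

In place of strategies of Player~2 we merge \emph{certificates}. A certificate is a function on finite plays that Player~2 can keep from growing on average, and whose upper limit is at least the payoff along \emph{every} play. The \emph{price} of a state is the infimum of the initial values of certificates from that state. Number the smaller games so that $\tilde s$ has the lower price, say $c$, in $\game_2$. Our main observation is that if $\phi_1$ and $\phi_2$ are certificates for $\game_1$ and $\game_2$, and $\pi_1$ and $\pi_2$ are the projections, then
\[
  \phi_1\circ\pi_1+\phi_2\circ\pi_2-c
\]
is a certificate for the whole game. Indeed, only one projection moves at a time. The other waits in $\tilde s$, where its certificate is worth at least $c$. Since $\phi_2$ can start arbitrarily close to $c$, the actions of $\game_2$ add nothing to the price.

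This induction step involves no measure on infinite plays. Such measures appear only in two short lemmas that translate between prices and expected payoffs.

\paragraph*{Related work.}
The split, the projections and the comparison of payoffs in Lemma~\ref{lem:payoff} are taken from~\cite{GK23}; we include the few lines that prove what we need about them. Inductions of this kind appear earlier in~\cite{GZ04,Kop06,Gim07}.

Certificates are not new either. They are the supermartingales of game-theoretic probability, which go back to Ville~\cite{Vil39}, and the price is a version of the upper expectation of Shafer and Vovk~\cite{SV01}; for its formulation with upper limits see~\cite{SVT12}. The lemmas of Section~\ref{sec:certificates} adapt standard facts of that theory. Similar functions on histories drive Martin's proof~\cite{Mar98}, where they are obtained from Borel determinacy. We construct them directly. What we claim as new is the addition of certificates in Theorem~\ref{thm:split} and the resulting proof of Theorem~\ref{thm:main}.

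The first part of the original proof can be replaced by a citation of Mashiah-Yaakovi~\cite{MY15}, or of the short derivation from Martin's functions by Flesch and Solan~\cite{FS23}. This route still rests on Borel determinacy and leaves the other two parts in place. Chatterjee and Doyen~\cite{CD16} give a combinatorial argument for win/lose objectives when the opponent of the positional player is restricted to finite memory. The transfer theorem of Gimbert and Zielonka~\cite{GZ16} requires positional optimal strategies in the one-player games of both players, which Player~2 need not have here. Finally, \cite{GK23} also contains results on subgame-perfect strategies and on the memory of Player~2, the latter complemented by the lower bounds of Dantam and Mayr~\cite{DM26}. We neither use nor reprove those results.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:prelims} sets up the model and states the two textbook facts that we use. Section~\ref{sec:certificates} relates certificates to expected payoffs. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

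\section{Preliminaries}
\label{sec:prelims}

\paragraph{Games}
An \emph{arena} consists of a finite set of states $\states=\states_1\uplus\states_2$, a finite set of actions $\actions$, a non-empty set $\actions(s)\subseteq\actions$ of actions \emph{available} in each state $s$, and a probability distribution $p(\cdot\mid s,a)$ on $\states$ for each $a\in\actions(s)$. Player~$i$ owns the states in $\states_i$.

A \emph{play from $s_0$} is a sequence $s_0a_1s_1a_2\cdots$, infinite or ending in a state, with $a_{n+1}\in\actions(s_n)$ throughout. Its \emph{steps} are the triples $(s_n,a_{n+1},s_{n+1})$. We write $\last(h)$ for the last state of a finite play $h$, and $\rho_n$ for the prefix with $n$ steps of an infinite play $\rho$. If $h'$ is a finite or infinite play from $\last(h)$, then $h\cdot h'$ is $h$ followed by the steps of $h'$. The infinite plays from $s$ form a metrisable space $\Omega_s$, whose basic open sets are the \emph{cylinders}, that is, the sets of plays with a given finite prefix.

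A \emph{game} $\game$ is an arena together with a colouring $\gamma:\states\times\actions\to\colours$ by a finite set $\colours$ and a bounded Borel \emph{payoff function} $f:\colours^\omega\to\mathbb R$. The step $(s,a,t)$ has colour $\gamma(s,a)$, and $f(\rho)$ stands for $f$ applied to the sequence of colours of $\rho$. Colourings of states are a special case. An increasing affine change of $f$ affects nothing in Theorem~\ref{thm:main}, so we assume $0\le f\le1$.

\paragraph{Strategies}
A \emph{strategy} of Player~$i$ assigns a distribution on $\actions(\last(h))$ to each finite play $h$ with $\last(h)\in\states_i$. It is \emph{deterministic and stationary} if it always selects a single action, which depends only on $\last(h)$. Strategies $\sigma$ of Player~1 and $\tau$ of Player~2 determine, with $p$, a Borel probability measure $\mathbb P_s^{\sigma,\tau}$ on $\Omega_s$, whose expectation we denote by $\mathbb E_s^{\sigma,\tau}$. If $g$ is a strategy or any other function on plays, its \emph{shift} by $h$ is the function $g[h]:h'\mapsto g(h\cdot h')$ on plays from $\last(h)$.

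\paragraph{Values and optimal strategies}
Put
\[
  \maxmin(\game)(s)=\sup_\sigma\inf_\tau\ee{s}{\sigma,\tau}{f},
  \qquad
  \minmax(\game)(s)=\inf_\tau\sup_\sigma\ee{s}{\sigma,\tau}{f}.
\]
The first number is at most the second; we do not assume that they are equal. A strategy $\sigma$ is \emph{optimal} if $\ee{s}{\sigma,\tau}{f}\ge\minmax(\game)(s)$ for all $s$ and $\tau$. The game is \emph{half-positional} if Player~1 has an optimal strategy that is deterministic and stationary.

\paragraph{Shift-invariant and submixing}
The function $f$ is \emph{shift-invariant} if $f(uw)=f(w)$ for all $u\in\colours^*$ and $w\in\colours^\omega$. It is \emph{submixing} if
\[
  f(u_1v_1u_2v_2\cdots)\le\max\{f(u_1u_2\cdots),\,f(v_1v_2\cdots)\}
\]
for all non-empty finite words $u_1,v_1,u_2,v_2,\ldots$ over $\colours$.

\paragraph{Two facts from probability}
The following are the only results that we quote.
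\begin{description}
\item[Convergence.] Let $(X_n)$ be a uniformly bounded supermartingale, so that $\mathbb E[X_{n+1}\mid\mathcal F_n]\le X_n$. Then $(X_n)$ converges almost surely \cite[Theorem 11.5]{Wil91}, and so $\mathbb E[\lim_nX_n]\le\mathbb E[X_0]$ by bounded convergence.
\item[Regularity.] Let $\mu$ be a Borel probability measure on a metric space, $B$ a Borel set and $\delta>0$. Then some open set $U\supseteq B$ has $\mu(U)\le\mu(B)+\delta$ \cite[Theorem 1.1]{Bil99}.
\end{description}

\section{Certificates}
\label{sec:certificates}

Let $\phi$ be a real function on the finite plays from $s$. The \emph{drift} of $\phi$ at $h$ under an action $a\in\actions(\last(h))$ is
\[
  D\phi(h,a)=\sum_{t\in\states}p(t\mid\last(h),a)\,\bigl(\phi(hat)-\phi(h)\bigr).
\]

\begin{definition}[Certificate and price]
A \emph{certificate} for $\game$ from $s$ is a bounded real function $\phi$ on the finite plays from $s$ with the following properties.
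\begin{enumerate}
\item[\textup{(C1)}] For every $h$, the inequality $D\phi(h,a)\le0$ holds for all available actions $a$ if $\last(h)\in\states_1$, and for at least one if $\last(h)\in\states_2$.
\item[\textup{(C2)}] For every $\rho\in\Omega_s$ we have $f(\rho)\le\limsup_n\phi(\rho_n)$.
\end{enumerate}
The \emph{price} of $s$ is
\[
  \price(\game)(s)=\inf\{\phi(s):\phi\text{ is a certificate for $\game$ from $s$}\}.
\]
\end{definition}

One may think of $\phi$ as the capital of Player~2, who bets on the random transitions and must cover the payoff in the limit. Condition (C2) allows no exceptional null set. This is why we can later apply it to a projected play without knowing the law of that play.

The constant $1$ is a certificate, so prices are at most $1$. The next lemma shows in particular that they are at least $0$.

\begin{lemma}
\label{lem:sound}
For every game $\game$ and state $s$ we have $\minmax(\game)(s)\le\price(\game)(s)$.
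\end{lemma}

\begin{proof}
Let $\phi$ be a certificate from $s$, and let $\tau$ always pick an action whose drift is at most $0$. Fix any $\sigma$. By (C1), $X_n(\rho)=\phi(\rho_n)$ is a uniformly bounded supermartingale under $\mathbb P_s^{\sigma,\tau}$. By (C2) and convergence,
\[
  \ee{s}{\sigma,\tau}{f}\le\ee{s}{\sigma,\tau}{\lim_nX_n}\le\phi(s).\qedhere
\]
\end{proof}

We need a converse only when Player~1 has nothing to decide. Its proof starts with the usual Vitali--Carath\'eodory approximation of $f$ from above.

\begin{lemma}
\label{lem:base}
Suppose that each state of Player~1 in $\game$ has a single available action, and let $\sigma$ be his only strategy. Then $\price(\game)(s)\le\ee{s}{\sigma,\tau}{f}$ for all $s$ and $\tau$.
\end{lemma}

\begin{proof}
Write $\mu=\mathbb P_s^{\sigma,\tau}$ and fix an integer $m\ge1$. For $0\le k<m$, regularity gives an open set $U_k\subseteq\Omega_s$ that contains $\{f>k/m\}$ and has $\mu(U_k)\le\mu(f>k/m)+1/m$. Put
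\[
  g=\frac1m\sum_{k=0}^{m-1}\mathbf 1_{U_k}.
\]
The same sum with $\{f>k/m\}$ in place of $U_k$ equals $\lceil mf\rceil/m$. Hence $g\ge f$ everywhere and $\int g\,d\mu\le\int f\,d\mu+2/m$. For every finite play $h$ from $s$, including those of probability zero, define
\[
  \phi(h)=\ee{\last(h)}{\sigma[h],\tau[h]}{g[h]}\in[0,1].
\]

Let $q$ be the distribution on actions that $\sigma$ or $\tau$ prescribes at $h$. Conditioning this expectation on the first step gives $\sum_aq(a)\,D\phi(h,a)=0$. So some available action has drift at most $0$, and in a state of Player~1 there is no other action. This proves (C1).

Let $\rho\in\Omega_s$. The sets $U_k$ are open and finite in number, so for all large $n$ the cylinder of $\rho_n$ lies in every $U_k$ that contains $\rho$. Then $g\ge g(\rho)$ on this cylinder, whence $\phi(\rho_n)\ge g(\rho)\ge f(\rho)$. This proves (C2).

Therefore $\price(\game)(s)\le\phi(s)=\int g\,d\mu\le\ee{s}{\sigma,\tau}{f}+2/m$, and $m$ is arbitrary.
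\end{proof}

Lastly, a certificate never falls below the price of the current state.

\begin{lemma}
\label{lem:floor}
Let $f$ be shift-invariant and let $\phi$ be a certificate for $\game$ from $s$. Then $\phi(h)\ge\price(\game)(\last(h))$ for every finite play $h$ from $s$.
\end{lemma}

\begin{proof}
The shift $\phi[h]$ is bounded and inherits (C1). It satisfies (C2) because $f(\rho)=f(h\cdot\rho)\le\limsup_n\phi(h\cdot\rho_n)$. So it is a certificate from $\last(h)$, with initial value $\phi(h)$.
\end{proof}

\section{Half-Positional Games}
\label{sec:main}

From now on $f$ is shift-invariant and submixing. We remove actions of Player~1 without lowering any price, until he has no choice left.

\begin{definition}[Split]
Let $\tilde s\in\states_1$, and let $\actions(\tilde s)=\actions_1\uplus\actions_2$ with both parts non-empty. For $i=1,2$, let $\game_i$ be the game that differs from $\game$ only in that $\actions_i$ is the set of actions available in $\tilde s$. We call $(\game_1,\game_2)$ a \emph{split} of $\game$ on $\tilde s$.
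\end{definition}

\begin{theorem}
\label{thm:split}
Let $(\game_1,\game_2)$ be a split of $\game$ on $\tilde s$, numbered so that $\price(\game_1)(\tilde s)\ge\price(\game_2)(\tilde s)$. Then for every state $s$,
\[
  \price(\game)(s)\le\price(\game_1)(s).
\]
\end{theorem}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As long as some state of Player~1 has two or more available actions, split the game on that state and replace it by the game $\game_1$ of Theorem~\ref{thm:split}. Each round removes an action and lowers no price. We end with a game $\game^*$ in which each state of Player~1 has a single action. These actions form a deterministic and stationary strategy $\sigma^*$ in $\game$.

Any strategy $\tau$ of Player~2 in $\game$ restricts to a strategy in $\game^*$ with the same expected payoff against $\sigma^*$. So by Lemmas~\ref{lem:sound} and~\ref{lem:base}, for all $s$ and $\tau$,
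\begin{equation}
\label{eq:chain}
  \minmax(\game)(s)\le\price(\game)(s)\le\price(\game^*)(s)\le\ee{s}{\sigma^*,\tau}{f}.
\end{equation}
Thus $\sigma^*$ is optimal.
\end{proof}

It remains to prove Theorem~\ref{thm:split}. Fix the split and the initial state $s$.

\subsection{Projecting a play to the two subgames}

Let $h$ be a finite play from $s$ in $\game$, and let $a\in\actions(\last(h))$. Put $\type(ha)=2$ if $\tilde s$ occurs in $ha$ and the action following its last occurrence belongs to $\actions_2$. Put $\type(ha)=1$ otherwise. We also call this number the type of the step from $h$ to $hat$. It does not depend on $t$, and it does not depend on $a$ unless $\last(h)=\tilde s$.

The projection $\pi_i$ collects the steps of type $i$. The first projection starts in $s$ and the second in $\tilde s$: we set $\pi_1(s)=s$, $\pi_2(s)=\tilde s$, and
\begin{equation}
\label{eq:proj}
  \pi_i(hat)=\pi_i(h)\,at,\qquad\pi_{3-i}(hat)=\pi_{3-i}(h),\qquad\text{where }i=\type(ha).
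\end{equation}

\begin{lemma}
\label{lem:proj}
If $i=\type(ha)$, then $\pi_i(h)$ ends in $\last(h)$ and $\pi_{3-i}(h)$ ends in $\tilde s$.
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=s$, then either $s\ne\tilde s$ and $i=1$, or both projections equal $\tilde s$. Now let $h=h'a't$ and $k=\type(h'a')$. By \eqref{eq:proj} and the induction hypothesis, $\pi_k(h)$ ends in $t$ and $\pi_{3-k}(h)$ ends in $\tilde s$. If $t\ne\tilde s$, then $i=k$. If $t=\tilde s$, then both projections end in $\tilde s$, and the claim holds for either value of $i$.
\end{proof}

So a step of type $i$ is appended to $\pi_i$ with its source state, and hence its colour, unchanged. Its action is available in $\game_i$ by the definition of types. It follows that $\pi_i(h)$ is a play in $\game_i$. For $\rho\in\Omega_s$, let $\pi_i(\rho)$ be the limit of the plays $\pi_i(\rho_n)$, which is a finite or infinite play in $\game_i$.

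\begin{lemma}
\label{lem:payoff}
For every $\rho\in\Omega_s$ there is $i\in\{1,2\}$ such that $\pi_i(\rho)$ is infinite and $f(\rho)\le f(\pi_i(\rho))$.
\end{lemma}

\begin{proof}
If all but finitely many steps of $\rho$ have the same type $i$, then $\rho$ and $\pi_i(\rho)$ have a common infinite suffix, and their payoffs are equal by shift-invariance. Otherwise $\rho$ consists of infinitely many non-empty finite blocks of steps whose types alternate. The blocks of type $i$ make up $\pi_i(\rho)$, so both projections are infinite, and submixing gives $f(\rho)\le\max\{f(\pi_1(\rho)),f(\pi_2(\rho))\}$.
\end{proof}

\subsection{Adding two certificates}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $c=\price(\game_2)(\tilde s)$, the smaller of the two prices of $\tilde s$. Take a certificate $\phi_1$ for $\game_1$ from $s$ and a certificate $\phi_2$ for $\game_2$ from $\tilde s$. We claim that the bounded function
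\[
  \phi(h)=\phi_1(\pi_1(h))+\phi_2(\pi_2(h))-c
\]
is a certificate for $\game$ from $s$.

\emph{Condition (C1).} Let $a\in\actions(\last(h))$ and $i=\type(ha)$. By \eqref{eq:proj} only the $i$th summand changes from $h$ to $hat$, and by Lemma~\ref{lem:proj} the plays $h$ and $\pi_i(h)$ end in the same state. Hence
\[
  D\phi(h,a)=D\phi_i(\pi_i(h),a).
\]
If $\last(h)\in\states_1$, the right-hand side is at most $0$, since $a$ is available in $\game_i$. If $\last(h)\in\states_2$, then $\last(h)\ne\tilde s$, so $i$ is the same for all $a$. An action that witnesses (C1) for $\phi_i$ at $\pi_i(h)$ then witnesses it for $\phi$ at $h$.

\emph{Condition (C2).} Let $\rho\in\Omega_s$, take $i$ from Lemma~\ref{lem:payoff}, and put $j=3-i$. For $k\ge1$, let $h_k$ be the prefix of $\rho$ that ends with its $k$th step of type $i$. Then $\pi_i(h_k)$ is the prefix of $\pi_i(\rho)$ with $k$ steps, while $\pi_j(h_k)$ ends in $\tilde s$ by \eqref{eq:proj} and Lemma~\ref{lem:proj}. Lemma~\ref{lem:floor} gives
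\[
  \phi_j(\pi_j(h_k))\ge\price(\game_j)(\tilde s)\ge c,
\]
so $\phi(h_k)\ge\phi_i(\pi_i(h_k))$. Using (C2) for $\phi_i$, we obtain
\[
  \limsup_n\phi(\rho_n)\ge\limsup_k\phi_i(\pi_i(h_k))\ge f(\pi_i(\rho))\ge f(\rho).
\]

This proves the claim, and therefore
\[
  \price(\game)(s)\le\phi(s)=\phi_1(s)+\phi_2(\tilde s)-c.
\]
The infimum of the right-hand side over $\phi_1$ and $\phi_2$ is $\price(\game_1)(s)$.
\end{proof}

\paragraph{Remarks about the proof.}
Taking the infimum over $\tau$ in \eqref{eq:chain} shows that $\maxmin(\game)$, $\minmax(\game)$ and $\price(\game)$ coincide. So the existence of the value has been proved along the way. The proof of Lemma~\ref{lem:sound} then gives Player~2, for every $\epsilon>0$, a deterministic strategy that concedes at most the value plus $\epsilon$.

Measurability of $f$ served only to define expected payoffs and to apply regularity in Lemma~\ref{lem:base}. Both remain valid for the completions of the measures $\mathbb P_s^{\sigma,\tau}$. The same proof therefore gives Theorem~\ref{thm:main}, and the existence of the value, for bounded shift-invariant and submixing payoff functions that are only universally measurable.

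\end{document}
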